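\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nb}[1]{\lVert #1\rVert}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Mer}{\mathsf{Merge}}
\newcommand{\Rel}{\tilde{U}}
\newcommand{\init}{\Phi_{\mathit{init}}}
\newcommand{\fstar}{f^\star_\Phi}

\title{On MITL and greedy merging of clock copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Brihaye, Esti\'evenart and Geeraerts showed that the \emph{one-clock
  alternating timed automaton} (OCATA) of an MITL formula keeps its
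  language when its clock copies are merged into a \emph{bounded}
  number of intervals. We give a short, self-contained proof. It
  records each copy by the date of its creation, and reduces both
  modalities to a question about \emph{windows}: an until must fit
  inside one, and a release must avoid them all. We also show that the
  bound printed in the original paper is too small in two places, and
  we prove the theorem with these two corrections only.
\end{abstract}

\section{Introduction}

Automata-based model checking needs a translation from formulas to
automata. For real-time systems, the usual target is the \emph{timed
automaton} \cite{AD94}, and a standard logic is the \emph{Metric
Interval Temporal Logic} (MITL) of Alur, Feder and Henzinger
\cite{AFH96}. Their translation is intricate, and simpler ones have
been sought ever since; see \cite{MNP06,FMNP19} for signals. The
difficulty is that a subformula such as $\lozenge_{[1,2]}b$ may be
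required at arbitrarily many positions within one time unit, whereas a
timed automaton has finitely many clocks.

Ouaknine and Worrell \cite{OW07} associate with a formula $\Phi$ an
OCATA $\Aa_\Phi$, which starts a new copy of its clock for each such
requirement. Brihaye, Esti\'evenart and Geeraerts \cite{BEG13} allow
these copies to be merged into \emph{intervals}. Their main theorem
says that an explicit merging policy $\fstar$, which keeps a bounded
number of copies, preserves the language. This idea was extended to
infinite words \cite{BEG14} and underlies the tool MightyL
\cite{BGHM17}. The proof in \cite{BEG13} starts from the correctness
theorem of \cite{OW07} and a simulation between two kinds of runs. It
characterises acceptance from an interval by building runs for each
modality, and then rewrites an accepting run once per position. The
count for the release modality and the summation over the formula are
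only indicated.

Later approaches change the model. They use future clocks
\cite{AGGS24} or Pnueli modalities \cite{HKMMP25}. Most recently,
Bouyer, Srivathsan and Vishwanath \cite{BSV26} attach a guessed waiting
time to each requirement, and reduce the resulting sets by elimination
and merging rules. These works do not state the theorem about
$\Aa_\Phi$ and $\fstar$.

In the present work, we prove that theorem directly on $\Aa_\Phi$,
without comparing or rewriting runs. A position with date $\tau$ that
can decide a modality with interval $I$ decides it for the copies
created in the \emph{window} $\tau-I$. We call an interval of copies
\emph{good} if it fits inside a window (until) or avoids all windows
(release). One unfolding identity (Section~\ref{sec:windows}) then
gives the correctness of $\Aa_\Phi$, the soundness of merging, and a
way to build a run in a single forward pass. In this run we merge
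whenever the result is good. The intervals that remain are kept apart
by whole windows, and the bound follows (Section~\ref{sec:main}). The
proof invokes no earlier result.

Several ideas are borrowed. Merging whenever possible, and comparing
intervals of an until that are two apart, come from \cite{BEG13}. That
two witnesses suffice per period of length $|I|$ goes back to
\cite{AFH96}. Goodness restates the criteria of \cite[Propositions~2
and~4]{BEG13}, windows are the back-shifted intervals used in
monitoring \cite{MN04}, and unfolding is the usual way to relate
temporal logic to alternating automata. Our contribution is to take
these criteria as the \emph{definition} of an invariant, which makes
the run constructions unnecessary, and to obtain a complete and correct
count.

\medskip\noindent{\bf Remark.} With the bound $M(\Phi)$ exactly as
printed in \cite{BEG13}, the theorem is false. One maximum must be a
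sum, and certain left-open intervals need one more copy. We keep every
other constant. The whole proof is in the body of the paper; the
appendix contains only the counterexamples.

\section{Preliminaries}

\paragraph{Basic notions.} For an interval $I$ and a real $t$, let
$|I|=\sup(I)-\inf(I)$ and $t-I=\{t-v\mid v\in I\}$. A \emph{timed word}
over a finite alphabet $\Sigma$ is a finite sequence
$\theta=(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$ with
$\sigma_i\in\Sigma$ and $0=\tau_0\le\tau_1\le\dots\le\tau_n$.

\paragraph{Metric Interval Temporal Logic.} Formulas are in negative
normal form. They are built from the \emph{atoms} $\top$, $\bot$,
$\sigma$, $\neg\sigma$ ($\sigma\in\Sigma$) with $\wedge$, $\vee$, the
\emph{until} $U_I$ and the \emph{release} $\Rel_I$. The interval $I$
has endpoints in $\mathbb{N}\cup\{\infty\}$, and $|I|>0$. Atoms are
evaluated at position $i$ on the letter $\sigma_i$. We have
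$(\theta,i)\models\varphi_1U_I\varphi_2$ iff there is $j$ with
$i\le j\le n$ such that $\tau_j-\tau_i\in I$,
$(\theta,j)\models\varphi_2$, and $(\theta,k)\models\varphi_1$ for all
$i\le k<j$. The formula $\varphi_1\Rel_I\varphi_2$ means
$\neg(\neg\varphi_1U_I\neg\varphi_2)$. We write $\lozenge_I\varphi$ for
$\top U_I\varphi$ and $\Box\varphi$ for $\bot\Rel_{[0,\infty)}\varphi$.
The language $\sem{\Phi}$ consists of the non-empty words with
$(\theta,1)\models\Phi$. As in \cite{BEG13}, different occurrences of a
subformula count as different subformulas.

\paragraph{Alternating timed automata.} The set $L$ of \emph{locations}
of $\Aa_\Phi$ consists of $\init$ and of the until and release
subformulas of $\Phi$. The releases are the \emph{accepting} locations.
The transition function is
\begin{align*}
  \delta(\init,\sigma)&=x.\delta(\Phi,\sigma),\\
  \delta(\ell,\sigma)&=\big(x.\delta(\varphi_2,\sigma)\wedge x\in I\big)\vee
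     \big(x.\delta(\varphi_1,\sigma)\wedge\ell\wedge x\le\sup(I)\big)
     &&\text{if }\ell=\varphi_1U_I\varphi_2,\\
  \delta(\ell,\sigma)&=\big(x.\delta(\varphi_2,\sigma)\vee x\notin I\big)\wedge
     \big(x.\delta(\varphi_1,\sigma)\vee\ell\vee x>\sup(I)\big)
     &&\text{if }\ell=\varphi_1\Rel_I\varphi_2.
\end{align*}
Moreover, $\delta(\cdot,\sigma)$ commutes with $\wedge$ and $\vee$, and
maps an atom to its truth value on $\sigma$. Here $x\in I$ is a
conjunction of \emph{guards} $x\bowtie c$, and $x\notin I$ is the
disjunction `$x$ is below $I$ or $x$ is above $I$'.

\paragraph{Interval semantics.} We recall the definitions of
\cite{BEG13}. A \emph{state} is a pair $(\ell,J)$, where $\ell\in L$
and $J$ is a non-empty closed bounded interval of clock values (no
other intervals arise in the runs that concern us). A
\emph{configuration} $C$ is a finite set of states such that, for each
$\ell$, the intervals in $C(\ell)=\{J\mid(\ell,J)\in C\}$ are disjoint.
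The number $\nb{C(\ell)}$ of \emph{clock copies} counts $1$ for each
singleton and $2$ for each other interval, and
$\nb{C}=\sum_\ell\nb{C(\ell)}$.

For a set $S$ of states, the relation $S\models_J\gamma$ treats
$\top,\bot,\wedge,\vee$ as usual, and:
\begin{itemize}
\item $S\models_J\ell$ iff $(\ell,J)\in S$;
\item $S\models_J x\bowtie c$ iff $v\bowtie c$ for all $v\in J$;
\item $S\models_J x.\gamma$ iff $S\models_{[0,0]}\gamma$.
\end{itemize}
This relation is monotone in $S$. An \emph{arc} of $\gamma$ is obtained
by descending into $\gamma$, following both sides of each conjunction
and one side of each disjunction. An inclusion-minimal model of
$\gamma$ satisfies some arc, and consists exactly of the states this
arc names. We fix such an arc and say that it is \emph{fired}.

An \emph{approximation function} $f$ maps each configuration $C$ to a
set of configurations. For $C'\in f(C)$ and $\ell\in L$, it is required
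that $\nb{C'(\ell)}\le\nb{C(\ell)}$, that each interval of $C(\ell)$ be
contained in one of $C'(\ell)$, and that each left (right) endpoint in
$C'(\ell)$ be a left (right) endpoint in $C(\ell)$. It is
\emph{$k$-bounded} if always $\nb{C'}\le k$.

An \emph{$f$-run} on $\theta$ is a sequence $C_0,\dots,C_n$ with
$C_0=\{(\init,[0,0])\}$ and $C_i\in f(E_i)$. Here $E_i$ is obtained by
choosing, for each $(\ell,J)\in C_{i-1}$, a minimal model of
$\delta(\ell,\sigma_i)$ with respect to $J+\tau_i-\tau_{i-1}$, and
taking the union. The only location that can occur outside a reset in
$\delta(\ell,\sigma)$ is $\ell$ itself. So each interval either
\emph{stays} in its location or leaves, and some locations receive a
\emph{fresh} copy $[0,0]$.\footnote{After a zero delay, the fresh copy
may lie in an interval that stays. It is then absorbed by that
interval. This case is not discussed in \cite{BEG13}, but the merging
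transitions of the timed automaton built there treat it in this way.}
The run is \emph{accepting} if all locations in $C_n$ are accepting.
The words with an accepting $f$-run form $L_f(\Aa_\Phi)$. The ordinary
language $L(\Aa_\Phi)$ is $L_{\mathit{Id}}(\Aa_\Phi)$, where
$\mathit{Id}(C)=\{C\}$.

\section{A window semantics for $\Aa_\Phi$}\label{sec:windows}

From now on, we fix $\Phi$ and a timed word $\theta$ of length $n$.

\paragraph{Dates.} At position $i$, we describe an interval $J$ of
clock values by the interval $B=\tau_i-J$ of the dates at which these
clocks were started. We call $B$ a \emph{block}, and write states as
$(\ell,B)$. The passing of time does not change a block, and the fresh
copy at position $i$ is $\{\tau_i\}$. We write $S\models_{i,B}\gamma$
for the satisfaction relation in this notation: guards are tested on
$\tau_i-B$, and a reset replaces $B$ by $\{\tau_i\}$.

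\begin{definition}[Windows and good states]
  Let $1\le i\le n+1$. For $\ell=\varphi_1U_I\varphi_2$, the set of
  \emph{windows} of $\ell$ from position $i$ is
  \[
    \Ww_i(\ell)=\{\tau_j-I\mid i\le j\le n,\ (\theta,j)\models\varphi_2,\
    (\theta,k)\models\varphi_1\text{ for all }i\le k<j\}.
  \]
  The windows of $\varphi_1\Rel_I\varphi_2$ are those of
  $\neg\varphi_1U_I\neg\varphi_2$. The set $G_i$ of \emph{good} states
  contains $(\ell,B)$ iff
  \begin{itemize}
  \item $\ell$ is an until and $B$ is contained in some window of
    $\Ww_i(\ell)$; or
  \item $\ell$ is a release and $B$ meets no window of $\Ww_i(\ell)$; or
  \item $\ell=\init$, $i\le n$ and $(\theta,i)\models\Phi$.
  \end{itemize}
\end{definition}

Three facts can be read off the definition.
\begin{enumerate}
\item[(G1)] A good state remains good when its block shrinks.
\item[(G2)] $G_{n+1}$ is the set of states whose location is accepting.
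\item[(G3)] For an until or a release $\ell$, and $i\le n$:
  $(\ell,\{\tau_i\})\in G_i$ iff $(\theta,i)\models\ell$.
\end{enumerate}

\begin{example}\label{ex:run}
  Let $\Phi=\Box(\neg a\vee\ell)$ with $\ell=\lozenge_{[1,2]}b$, and let
  \[\theta=(a,0)(a,0.4)(a,0.9)(a,1.2)(b,1.5)(b,2.6).\]
  For $i\le5$, the windows of $\ell$ are $[-0.5,0.5]$ and $[0.6,1.6]$.
  The blocks $[0,0.4]$ and $[0.9,1.2]$ are good, and $[0,0.9]$ is not.
\end{example}

\begin{lemma}[Unfolding]\label{lem:unfold}
  For all $1\le i\le n$, all subformulas $\varphi$ and all states
  $(\ell,B)$:
  \begin{enumerate}
  \item[(a)] $G_{i+1}\models_{i,\{\tau_i\}}\delta(\varphi,\sigma_i)$ iff
    $(\theta,i)\models\varphi$;
  \item[(b)] $G_{i+1}\models_{i,B}\delta(\ell,\sigma_i)$ iff
    $(\ell,B)\in G_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on the formula. Atoms and Boolean connectives are
  immediate. For an until or a release we prove (b); then (a) follows
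  by (G3).

  Let $\ell=\varphi_1U_I\varphi_2$. Separating $j=i$ from $j>i$ in the
  definition of $\Ww_i(\ell)$, we see that $(\ell,B)\in G_i$ iff
  \[
    \big[(\theta,i)\models\varphi_2\text{ and }\tau_i-B\subseteq I\big]
    \ \text{ or }\
    \big[(\theta,i)\models\varphi_1\text{ and }(\ell,B)\in G_{i+1}\big].
  \]
  By (a) for $\varphi_1$ and $\varphi_2$, this is the left-hand side of
  (b) without the guard $x\le\sup(I)$. That guard is implied by
  $(\ell,B)\in G_{i+1}$, since $\tau_j\ge\tau_i$ for $j>i$.

  Let $\ell=\varphi_1\Rel_I\varphi_2$. In the same way,
  $(\ell,B)\in G_i$ iff
  \[
    \big[(\theta,i)\models\varphi_2\text{ or }(\tau_i-B)\cap I=\emptyset\big]
    \ \text{ and }\
    \big[(\theta,i)\models\varphi_1\text{ or }(\ell,B)\in G_{i+1}\big].
  \]
  An interval misses $I$ iff it lies below $I$ or above $I$. So this is
  the left-hand side of (b) without the disjunct $x>\sup(I)$. That
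  disjunct adds nothing, since it implies $(\ell,B)\in G_{i+1}$.

  Finally, (b) for $\init$ is (a) for $\Phi$.
\end{proof}

\paragraph{Accepted language and approximations.} We now read
Lemma~\ref{lem:unfold} backwards along a run, and then forwards.

\begin{proposition}\label{prop:sound}
  For every approximation function $f$:
  $L_f(\Aa_\Phi)\subseteq\sem{\Phi}=L(\Aa_\Phi)$.
\end{proposition}
\begin{proof}
  Take an accepting $f$-run on $\theta$. By (G2),
  $C_n\subseteq G_{n+1}$. If $C_i\subseteq G_{i+1}$, then (G1) shows
  that the models chosen at step $i$ lie in $G_{i+1}$, so
  $C_{i-1}\subseteq G_i$ by Lemma~\ref{lem:unfold}(b). Hence
  $C_0\subseteq G_1$, that is, $\theta\in\sem{\Phi}$.

  Conversely, let $\theta\in\sem{\Phi}$, so that $C_0\subseteq G_1$.
  When $C_{i-1}\subseteq G_i$, Lemma~\ref{lem:unfold}(b) lets us choose
  all the minimal models of step $i$ inside $G_{i+1}$. Taking $C_i=E_i$
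  at each step gives an $\mathit{Id}$-run, which is accepting by (G2).
\end{proof}

\section{From MITL to timed automata}\label{sec:main}

\paragraph{The bound $M(\Phi)$.} Call an interval \emph{critical} if it
is bounded and is either of the form $(0,v]$, or of the form $(u,v)$
with $v-u$ dividing $u$ (this includes $u=0$). For a location $\ell$
with interval $I$, let $c(\ell)=2$ if $I$ is unbounded. Otherwise, let
\[
  c(\ell)=\begin{cases}
    4\lceil\inf(I)/|I|\rceil+2&\text{for an until with $I$ not critical,}\\
    4\lceil\inf(I)/|I|\rceil+3&\text{for an until with $I$ critical,}\\
    2\lceil\sup(I)/|I|\rceil+2&\text{for a release.}
  \end{cases}
\]
Let $M^\infty(\varphi)$ be the sum of $c(\ell)$ over the until and
release subformulas $\ell$ of $\varphi$. Let $M^1$ be $0$ on atoms, and
\begin{align*}
  M^1(\varphi_1\wedge\varphi_2)&=M^1(\varphi_1)+M^1(\varphi_2),\\
  M^1(\varphi_1\vee\varphi_2)&=\max\{M^1(\varphi_1),M^1(\varphi_2)\},\\
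  M^1(\varphi_1U_I\varphi_2)&=1+M^\infty(\varphi_1)+M^1(\varphi_2),\\
  M^1(\varphi_1\Rel_I\varphi_2)&=1+M^1(\varphi_1)+M^\infty(\varphi_2).
\end{align*}
Finally, $M(\Phi)=\max\{2,M^1(\Phi)\}$. This is the definition of
\cite[Appendix~B]{BEG13} with two changes. There, $M^\infty$ takes a
maximum at each disjunction, and critical intervals get no extra copy.
Appendix~\ref{app:counter} shows that the theorem fails if either
change is undone, and that the extra copy is needed for \emph{every}
critical interval.

\paragraph{The approximation functions $\fstar$.} These are as in
\cite{BEG13}. If the two lowest intervals of $C(\ell)$ are $[0,0]$ and
$J$, then $\Mer(C(\ell))$ replaces them by $[0,\sup(J)]$; otherwise it
changes nothing. In terms of dates, it replaces the last two blocks
$[r,s]$ and $\{\tau_i\}$ by $[r,\tau_i]$. Let
\[
  \Mer(C,k)=\big\{C'\mid\nb{C'}\le k\text{ and }
  C'(\ell)\in\{C(\ell),\Mer(C(\ell))\}\text{ for all }\ell\big\}.
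\]
Let $F^k(C)=\Mer(C,k)$ if this set is non-empty. Otherwise, the only
element of $F^k(C)$ is obtained by replacing each non-empty $C(\ell)$
by its convex hull. Then $\fstar=F^K$, where $K=\max\{2|L|,M(\Phi)\}$.

\begin{theorem}\label{thm:main}
  For every MITL formula $\Phi$, the function $\fstar$ is a bounded
  approximation function, and
  $L_{\fstar}(\Aa_\Phi)=L(\Aa_\Phi)=\sem{\Phi}$. The same holds for
  $F^k$ for every $k\ge K$.
\end{theorem}

\paragraph{The greedy run.} Let $\theta\in\sem{\Phi}$. We start from
$C_0\subseteq G_1$. At step $i$, we choose all minimal models inside
$G_{i+1}$, as in the proof of Proposition~\ref{prop:sound}, and obtain
$E_i\subseteq G_{i+1}$. We then set
\[
  C_i(\ell)=\begin{cases}
    \Mer(E_i(\ell))&\text{if all the resulting states are in }G_{i+1},\\
    E_i(\ell)&\text{otherwise.}
  \end{cases}
\]
Thus $C_i\subseteq G_{i+1}$ for all $i$, and $C_n$ is accepting. In
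Example~\ref{ex:run}, this gives $C_4(\ell)=\{[0,0.4],[0.9,1.2]\}$.

It remains to count the copies in this run. The \emph{origin} of a
block is its earliest date. Merging creates no origin. So an origin in
$C_i(\ell)$ is either \emph{old}, meaning that it is the origin of a
block of $C_{i-1}(\ell)$ that stayed at step $i$, or it is the date
$\tau_i$ of a fresh copy.

\begin{lemma}[Separation]\label{lem:sep}
  Let $r<r'$ be two origins in $C_i(\ell)$, and let $I$ be the interval
  of $\ell$. If $\ell$ is an until, no window of $\Ww_{i+1}(\ell)$
  contains both $r$ and $r'$. If $\ell$ is a release, $r'-r\ge|I|$.
\end{lemma}
\begin{proof}
  We use induction on $i$; for $i=0$ there is nothing to prove.

  Suppose that both origins are old. For a release, the induction
  hypothesis is the claim. For $\ell=\varphi_1U_I\varphi_2$, an arc
  that stays passes through $x.\delta(\varphi_1,\sigma_i)$, and its
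  model lies in $G_{i+1}$. So $(\theta,i)\models\varphi_1$ by
  Lemma~\ref{lem:unfold}(a). Hence
  $\Ww_{i+1}(\ell)\subseteq\Ww_i(\ell)$, and the induction hypothesis
  applies.

  Otherwise $r'=\tau_i$, and the fresh copy was not merged with the
  preceding block, whose origin is at least $r$. By (G1),
  $(\ell,[r,r'])\notin G_{i+1}$. For an until, this is the claim. For a
  release, it means that some window of $\Ww_{i+1}(\ell)$ meets
  $[r,r']$. This window contains neither $r$ nor $r'$, because
  $C_i\subseteq G_{i+1}$. So it lies between them, and its length is
  $|I|$.
\end{proof}

\begin{lemma}\label{lem:local}
  For every until or release $\ell$ and every $i$:
  $\nb{C_i(\ell)}\le c(\ell)$.
\end{lemma}
\begin{proof}
  Let $r_1<\dots<r_m\le\tau_i$ be the origins in $C_i(\ell)$. We may
  assume $m\ge2$. Then $I$ is bounded, by Lemma~\ref{lem:sep}. Indeed,
  for a release we have $|I|\le r_2-r_1$, and for an until with $I$
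  unbounded, a window containing $r_2$ would also contain $r_1$.

  \emph{Release.} The origin $r_1$ is old. Its block did not satisfy
  $x>\sup(I)$ at step $i$, since $\emptyset$ would then have been the
  only minimal model. Hence $r_2>\tau_i-\sup(I)$, and
  Lemma~\ref{lem:sep} gives $(m-2)|I|\le r_m-r_2<\sup(I)$. So
  $m\le\lceil\sup(I)/|I|\rceil+1$, and there are at most $2m\le c(\ell)$
  copies.

  \emph{Until.} Each $r_k$ lies in a window $w_k\in\Ww_{i+1}(\ell)$,
  which contains no other origin. So $r_{k+1}-r_{k-1}\ge|I|$ for
  $1<k<m$. Also, $r_2$ lies to the right of $w_1$, whose right endpoint
  is at least $\tau_i-\inf(I)$. Let $q=\lceil\inf(I)/|I|\rceil$. If
  $m\le2q+1$, there are at most $4q+2$ copies. Otherwise,
  \[
    \tau_i\ \ge\ r_m\ \ge\ r_{2q+2}\ \ge\ r_2+q|I|\ \ge\
    \tau_i-\inf(I)+q|I|\ \ge\ \tau_i ,
  \]
  so equality holds throughout. Then $m=2q+2$ and the last block is
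  $\{\tau_i\}$, which makes at most $4q+3$ copies. Moreover, $I$ is
  critical in this case. Indeed, $\inf(I)=q|I|$; the equality
  $r_2=\tau_i-\inf(I)$ forces $\inf(I)\notin I$; and if $q\ge1$, the
  equality $r_4-r_2=|I|$ forces $w_3$, hence $I$, to be open.
\end{proof}

\begin{lemma}\label{lem:global}
  For every $i$: $\nb{C_i}\le M(\Phi)$.
\end{lemma}
\begin{proof}
  The \emph{load} of a subformula $\varphi$ is the number of copies in
  $C_i$ whose location is a subformula of $\varphi$. By
  Lemma~\ref{lem:local}, it is at most $M^\infty(\varphi)$. Say that
  $\varphi$ is \emph{called} each time a fired arc descends into
  $\delta(\varphi,\sigma)$ under a reset. A subformula that is never
  called has load $0$. We show by induction that a subformula $\varphi$
  called at most once in the whole run has load at most $M^1(\varphi)$.

  This is clear for atoms. If $\varphi$ is a conjunction, each conjunct
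  is called at most once. If it is a disjunction, one disjunct is
  called at most once, and the other never. If
  $\varphi=\varphi_1U_I\varphi_2$, its location receives at most one
  copy, which has nothing to merge with and remains a singleton. The
  subformula $\varphi_2$ is called only when this copy leaves, or in
  place of creating it, hence at most once. The load is therefore at
  most $1+M^\infty(\varphi_1)+M^1(\varphi_2)$. For a release, exchange
  $\varphi_1$ and $\varphi_2$.

  Now $\Phi$ is called exactly once, at step $1$, and $\init$ is empty
  from then on. As $\nb{C_0}=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $k\ge K$. The function $F^k$ only replaces groups of consecutive
  intervals by their hulls, so it is an approximation function. It is
  $k$-bounded because $k\ge2|L|$. By Proposition~\ref{prop:sound},
  $L_{F^k}(\Aa_\Phi)\subseteq\sem{\Phi}=L(\Aa_\Phi)$. Conversely, for
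  $\theta\in\sem{\Phi}$, Lemma~\ref{lem:global} shows that the greedy
  run satisfies $C_i\in\Mer(E_i,k)=F^k(E_i)$ for all $i\ge1$. It is
  thus an accepting $F^k$-run.
\end{proof}

\paragraph{From OCATA to timed automata.} As in \cite{BEG13}, a timed
automaton is obtained by storing the endpoints of the intervals in
clocks. We make no attempt to minimise its number of locations.

\begin{corollary}
  $\sem{\Phi}$ is accepted by a timed automaton with $M(\Phi)$ clocks.
\end{corollary}
\begin{proof}
  A location of the timed automaton lists, for each $\ell\in L$, pairs
  $(y,z)$ of clocks that hold the endpoints of intervals, in increasing
  order. We allow $y=z$, and different pairs share no clock. Initially,
  there is one pair $(y,y)$, in $\init$. A location is accepting if all
  its pairs belong to releases.

  A transition guesses an arc for each pair, tests its guards on both
  clocks, and deletes the pairs that leave. A fresh copy is put at the
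  head of its list as a pair $(y,y)$; it may be omitted under the guard
  that the first clock of the list is $0$. Then, in each list, the
  first two pairs $(y,z),(y',z')$ may be replaced by $(y,z')$. The
  clocks that remain from fresh copies are reset. They are chosen among
  the clocks not otherwise used in the target location, and the
  transition exists only if there are enough of them.

  The first half of the proof of Proposition~\ref{prop:sound} uses
  neither minimality of the models nor disjointness of the intervals,
  so every accepted word is in $\sem{\Phi}$. Conversely, the automaton
  can follow the greedy run using $\nb{C_i}\le M(\Phi)$ clocks after
  step $i$.
\end{proof}

\section{Future work: towards infinite words}

Lemmas~\ref{lem:unfold}--\ref{lem:global} make no real use of the
finiteness of the word. Acceptance does, through (G2). On infinite
words, one must also ensure that every until is eventually discharged.
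It would be interesting to obtain the results of \cite{BEG14} from
windows in an equally direct way.

\appendix
\section{Counterexamples to the uncorrected bound}\label{app:counter}

Let $M_0(\Phi)$ be the bound as printed in \cite{BEG13}, with $\top$
and $\bot$ counted like letters, and let
$K_0=\max\{2|L|,M_0(\Phi)\}$. Each example below gives a word of
$\sem{\Phi}$ that no $K_0$-bounded approximation function accepts.

We use two facts about an accepting $f$-run. First, the date of a copy
created in $\lozenge_Ib$ remains covered by a block, which can only
grow, until a $b$ discharges it. Second, every block of $\lozenge_Ib$
lies in a window, by the proof of Proposition~\ref{prop:sound}. In the
last two examples we take $|I|=1$; for other lengths, multiply all
dates by $|I|$.

\paragraph{Disjunctions.} Let
\[
  \Phi=\Box\bigvee_{h=1}^{10}\big(b_h\vee(a_h\wedge\lozenge_{[6,7]}b_h)\big).
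\]
Then $|L|=12$ and $K_0=M_0(\Phi)=1+26=27$. Read $a_1\cdots a_{10}$ at
each of the dates $0,2,4$, and $b_1\cdots b_{10}$ at each of the dates
$6,8,10$. This word satisfies $\Phi$. Just before the first $b_1$, each
of the ten until locations must cover $0$, $2$ and $4$ by blocks of
length at most $1$. This takes $30$ copies.

\paragraph{The intervals $(0,1)$ and $(0,1]$.} Let $I$ be one of them,
and let $\Phi=\Box(\neg a\vee\bigwedge_{h=1}^5\lozenge_Ib_h)$. Then
$M_0(\Phi)=11$ and $K_0=2|L|=14$. Read $a$ at the dates $0$, $0.1$ and
$0.5$, and then $b_1\cdots b_5$ at each of the dates $0.5$ and $1.2$.
In each until location, the dates $0$ and $0.1$ lie only in the first
window, and $0.5$ lies only in the second. After the third $a$, each of
these five locations therefore holds at least three copies, which makes
$15$.

\paragraph{The intervals $(q,q+1)$ with $q\ge1$.} Let
$\Phi=\Box(\neg a\vee\lozenge_{(q,q+1)}b)$, so that $K_0=4q+3$. The
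location $\Phi$ always holds a copy. We force $4q+3$ copies in the until
location. Put $\varepsilon=1/(10q)$,
$\alpha_k=k+\varepsilon\min(k,0)$ and $\beta_k=k+\frac12+\varepsilon k$.
Place the $b$'s so that the windows are
\[
  X_k=(\alpha_k,\alpha_k+1)\quad(-q<k\le q),\qquad
  Y_k=(\beta_k,\beta_k+1)\quad(-q\le k\le q).
\]
The window $(t,t+1)$ comes from a $b$ at date $t+q+1$. Place an $a$ at
each date of the sets
\begin{align*}
  Q_k&=\{\alpha_{k-1}+1,\ \alpha_k\}&&(-q<k\le q+1),\\
  P_k&=\{\beta_{k-1}+1,\ \beta_k\}&&(-q<k\le q),\\
  R_k&=\{k+\varepsilon,\ k+2\varepsilon\}&&(1\le k\le q).
\end{align*}
An $a$ precedes a $b$ with the same date, and the whole word may be
shifted to make its dates non-negative. The set $Q_k$ lies in $Y_{k-1}$
and meets no other window. The set $P_k$ lies in $X_k$ and meets no
other window. Also $R_k\subseteq X_k$. So the word satisfies $\Phi$,
and no block meets two of the sets $P_k,Q_k$. Each of these sets has
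two elements, except that $Q_k=\{k\}$ for $k\ge1$.

Suppose first that, for some $k\in\{1,\dots,q\}$, the block covering
$k$ is a singleton just after the last $a$ of $R_k$. Take the least
such $k$. At that moment, the $2q$ sets
$Q_{k-q},P_{k-q},\dots,Q_{k-1},P_{k-1}$ still await their $b$, and each
takes at least two copies. The block $\{k\}$ takes one more, and the
blocks to its right that cover $R_k$ take at least two. The total is at
least $4q+3$.

If there is no such $k$, consider the moment just after the $a$ at date
$q+1$. The $2q+1$ sets $P_0,Q_1,P_1,\dots,Q_q,P_q$ still await their
$b$, and each takes at least two copies. The set $Q_{q+1}$ takes one
more. Again the total is at least $4q+3$.

\end{document}
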